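# A direct proof of the probabilistic representation of fully nonlinear stochastic PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matoussi, Possamaï and Sabbagh represented stochastic viscosity solutions of a class of fully nonlinear SPDEs by second order backward doubly stochastic differential equations (2BDSDEs). We give a short proof of this theorem, including the construction of the solution of the 2BDSDE, from Lipschitz BSDEs and Itô calculus alone. We observe that its hypotheses force the noise to be additive, and we extend our proof to commuting noise coefficients that depend nonlinearly on the solution. We also show that the non-Markovian existence theorem used in the original proof is false as stated.

## 1. Introduction

This paper concerns the fully nonlinear stochastic PDE
$$du+\hat h(t,x,u,Du,D^2u)\,dt+g(t,x,u)\circ d\overleftarrow W_t=0,\qquad u(T,\cdot)=\phi,\tag{1.1}$$
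driven by a backward Stratonovich integral, with Hamiltonian
$$\hat h(t,x,y,z,\gamma)=\sup_{a\in A}\Big\{\tfrac12{\rm Tr}[a\gamma]-F(t,x,y,z,a)\Big\}.$$
The main theorem of Matoussi, Possamaï and Sabbagh [MPS, Theorem 5.3] makes three assertions about the initial value of the associated 2BDSDE. It is a supremum of solutions of BDSDEs, it is a stochastic viscosity solution of (1.1), and its Doss–Sussmann transform comes from a second order BSDE (2BSDE). We prove these assertions directly. Statement numbers in [MPS] refer to the arXiv version.

**Earlier work on viscosity solutions of SPDEs.** The notion is due to Lions and Souganidis [LS]. Buckdahn and Ma [BM1] defined it through the Doss–Sussmann transformation and, for semilinear equations, related it to the BDSDEs of Pardoux and Peng [PP2]. Treating the noise as a fixed path is by now standard. See [DF, FSZZ] for backward equations under one measure, and [BM2, FLZ] for control problems. For the fully nonlinear representation, we know of no proof besides that of [MPS].

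**Earlier work on 2BSDEs.** Soner, Touzi and Zhang [STZ] established wellposedness. Their theory was extended to quadratic generators in [PZ] and to measurable data in [PTZ]; see [PRS] for recent work with jumps. The proof in [MPS] adapts this theory to two noises. It uses measurable selection, a downcrossing inequality, reflected BDSDEs with càdlàg obstacles, and the pathwise integrals of [Ka] and [N], the latter under an additional set-theoretic axiom. It then takes the viscosity property from [PZ].

**Main contributions.** Our proof (Theorems 4.1 and 5.1) needs none of these tools. After the noise is transformed away, the value function $v$ is continuous in time, space and the noise path, so dynamic programming requires only finitely many controls at a time. One energy estimate is then used twice. Applied to time discretisations, it gives the semimartingale decomposition of $v(s,X_s)$. Applied to translates in space, it shows that the gradients of the mollifications of $v$ converge to the martingale integrand, uniformly over all the measures. This defines $Z$ and $K$ independently of the measure.

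The hypotheses of [MPS, Theorem 5.3] imply that $g$ depends on $x$ only (Lemma 2.1). This was presumably not intended, so we also treat nonlinear $g(x,y)$ under Doss's commutation condition (Theorem 5.2). The construction is the same, and only the estimates under a single measure and the chain rule need new proofs. Finally, Proposition B.1 is a counterexample to the general existence result [MPS, Theorem 4.2], from which the original proof obtains its solution.

**Structure of the paper.** Section 2 gives the setting. Section 3 contains the estimates and the representation that yields uniqueness. Section 4 constructs the solution, and Section 5 connects it with (1.1). The appendices contain the lemmas for nonlinear noise and the counterexample.

**Notations.** $\mathbb S_d^{>0}$ is the set of positive definite $d\times d$ matrices. The Brownian motion $W$ takes values in $\mathbb R^l$, and $w_s:=W_T-W_s$. Paths carry the uniform norm. Constants $C$ may change from line to line, but never depend on the control.

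## 2. Preliminaries and assumptions

### 2.1 The coefficients

**Assumption 2.1.** The set $A\subset\mathbb S_d^{>0}$ is nonempty, bounded and Borel. The function $\phi$ is bounded and uniformly continuous. The function $F$ is Borel and is continuous in $t$, uniformly in $a\in A$. Moreover, $F(t,0,0,0,a)$ is bounded and
$$|F(t,x,y,z,a)-F(t,x',y',z',a)|\le C\big(|x-x'|+|y-y'|+|a^{1/2}(z-z')|\big).$$

**Assumption 2.2.** $g=g(x)$ is of class $C^2$, with bounded first and second derivatives.

In [MPS, Section 5], $F$ is the Fenchel conjugate in $\gamma$ of a function $h$ that is finite on a subset of $\mathbb S_d^{>0}$, and $A$ is the domain of $F$. The hypotheses there include the condition on $\phi$, the Lipschitz bound, uniform continuity of $F$ in $t$ uniformly in $a$, and $g\in C_b^{0,2,3}$. They also include the following two conditions.

- **(a)** For some $p>2$, $\mathbb E\int_0^T|F(s,B_s,0,0,\hat a_s)|^pds$ is bounded over all admissible laws of the martingale $B$, where $\hat a=d\langle B\rangle/ds$.
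- **(b)** For every $\varepsilon>0$ there is a differentiable $G^\varepsilon(t,e,x,y)$ with $\partial_tG^\varepsilon=\varepsilon$, $\partial_{e}G^\varepsilon=g(t,x,G^\varepsilon)$ and $G^\varepsilon(0,0,x,y)=y$.

**Lemma 2.1.** *The hypotheses of [MPS, Theorem 5.3] imply Assumptions 2.1 and 2.2.*

**Proof.** By uniform continuity, the domain $A$ does not depend on $t$. Apply (a) with constant $\hat a=a\in A$. Since $\mathbb E|B_s|\le C|a|^{1/2}$, the Lipschitz bound and the uniform continuity in $t$ give
$$\sup_t|F(t,0,0,0,a)|\le C(1+|a|^{1/2}).$$
On the other hand, $F(0,0,0,0,a)\ge\frac12{\rm Tr}[a\gamma]-C$ for some $\gamma\in\mathbb S_d^{>0}$. Hence $A$ is bounded, and so is $F(t,0,0,0,a)$.

By (b), $G^\varepsilon(t,e,x,y)=G^\varepsilon(0,e,x,y)+\varepsilon t$. Differentiating in $e$ at $e=0$ gives $g(t,x,y+\varepsilon t)=g(0,x,y)$. As $\varepsilon$ is arbitrary, $g(t,x,y')=g(0,x,y)$ whenever $t>0$ and $y'>y$. Thus $g$ depends on neither $y$ nor $t$. ∎

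Assumptions 2.1 and 2.2 are in force up to the end of Section 5.1.

### 2.2 The family of measures

Fix $(t,x)$. Let $\beta$ be a $d$-dimensional Brownian motion started at time $t$ and independent of $W$. A *control* is an $A$-valued process $\alpha$ on $[t,T]$ that is progressive for $\sigma(\beta_r,r\le s)\vee\sigma(W)$ and satisfies $\alpha\ge cI_d$ for some constant $c>0$. Let $\mathbb P^\alpha$ be the law of $(\int_t^\cdot\alpha^{1/2}d\beta,W)$.

We write $(B,W)$ for the canonical process, $X=x+B$, and $\hat a$ for the density of $\langle B\rangle$. Set
$$\mathcal G_s=\sigma(B_r,r\le s)\vee\sigma(W),\qquad\mathcal F_s=\sigma(B_r,r\le s)\vee\sigma(w_r,r\ge s),\qquad\mathbb E_s^{\mathbb P}=\mathbb E^{\mathbb P}[\,\cdot\,|\mathcal G_s].$$
Under $\mathbb P^\alpha$ we have $\beta=\int\hat a^{-1/2}dB$, so $(B,W)$ and $(\beta,W)$ generate the same completed filtration. We pass freely between the two spaces. In particular, $B$ has the martingale representation property in $\mathbb G=(\mathcal G_s)$.

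Let $\overline{\mathcal P}^t$ be the set of all $\mathbb P^\alpha$, and let $\mathcal A^t$ be the set of controls that do not depend on $W$. The class $\mathcal P^t$ may be any one of the following:

- the product measures $\mathbb P^\alpha$, $\alpha\in\mathcal A^t$;
- the class of [MPS], in which $\alpha_s$ depends on $W$ only through $(w_r)_{r\ge s}$;
- the whole of $\overline{\mathcal P}^t$.

We denote by $\mathcal P^t(s^+,\mathbb P)$ the set of measures in $\mathcal P^t$ that agree with $\mathbb P$ on $\mathcal G_{s^+}$.

### 2.3 Definition of the 2BDSDE

The integral $\int\xi\circ d\overleftarrow W$ is the limit in probability, along uniform partitions, of $\sum_i\frac12(\xi_{t_i}+\xi_{t_{i+1}})\cdot(W_{t_{i+1}}-W_{t_i})$. The equation is
$$Y_s=\phi(X_T)-\int_s^TF(r,X_r,Y_r,Z_r,\hat a_r)dr+\int_s^Tg(r,X_r,Y_r)\circ d\overleftarrow W_r-\int_s^TZ_r\cdot dB_r+K_T-K_s.\tag{2.1}$$

**Definition 2.1.** A solution consists of $\mathbb G$-progressive processes $(Y,Z,K)$ with
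$$\sup_{\mathbb P\in\mathcal P^t}\mathbb E^{\mathbb P}\Big[\sup_s|Y_s|^2+\int_t^T|\hat a_s^{1/2}Z_s|^2ds+K_T^2\Big]<\infty$$
such that, under every $\mathbb P\in\mathcal P^t$, $Y$ and $K$ are càdlàg, $K$ is nondecreasing with $K_t=0$, (2.1) holds, and
$$\operatorname*{ess\,inf}_{\mathbb P'\in\mathcal P^t(s^+,\mathbb P)}\mathbb E_s^{\mathbb P'}[K_T-K_s]=0,\qquad t\le s\le T.\tag{2.2}$$

We write $y^{\mathbb P,t,x}$ for the first component of the square-integrable solution of (2.1) with $K=0$ under a single $\mathbb P$. It exists and is unique by Lemmas 2.2 and 3.1. Uniqueness for the 2BDSDE will be proved among solutions that satisfy
$$\operatorname*{ess\,sup}_{\mathbb P'\in\mathcal P^t(s^+,\mathbb P)}\mathbb E_s^{\mathbb P'}[(K_T-K_s)^2]<\infty\quad\mathbb P\text{-a.s., for all }s\text{ and }\mathbb P.\tag{2.3}$$

**Remark 2.1.** Condition (2.3) is automatic when $\mathcal P^t(s^+,\mathbb P)$ is stable under pasting along $\mathcal G_s$-events. The family in (2.3) is then upward directed, so its essential supremum has mean at most $\sup_{\mathbb P'}\mathbb E^{\mathbb P'}[K_T^2]$. The class $\overline{\mathcal P}^t$ is stable, since two controls whose laws agree on $\mathcal G_s$ coincide up to time $s$. The uniqueness proof of [MPS] also invokes directedness, and we do not claim uniqueness without (2.3). This does not affect their Theorem 5.3, which presupposes uniqueness: a unique solution must be the one we construct.

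**Remark 2.2.** In [MPS], $K_s$ is also required to be $\mathcal F_s$-measurable up to null sets. This requirement has to be dropped. For $d=l=1$, $A=[1,2]$, $F=(a-1)|y|$, $g=1$ and $\phi=0$, the solution is $Y=w$, $Z=0$, $K_s=\int_t^s(\hat a_r-1)|w_r|dr$, and $K_s$ depends on $w$ before time $s$.

### 2.4 The Doss–Sussmann transformation

Let $\eta(s,x,y)=y+\int_s^Tg(r,x,\eta(r,x,y))\circ d\overleftarrow W_r$, and let $\mathcal E(s,x,\cdot)$ be its inverse in $y$. Define
$$\tilde f(s,x,y,z,a)=\frac1{\eta_y}\Big(F(s,x,\eta,\eta_x+\eta_yz,a)-\tfrac12{\rm Tr}[a\eta_{xx}]-z^\top a\eta_{xy}-\tfrac12\eta_{yy}z^\top az\Big).\tag{2.4}$$
The transformed 2BSDE, understood as in Definition 2.1, is
$$U_s=\phi(X_T)-\int_s^T\tilde f(r,X_r,U_r,V_r,\hat a_r)dr-\int_s^TV_r\cdot dB_r+\tilde K_T-\tilde K_s.\tag{2.5}$$
Under Assumption 2.2, $\eta=y+m$ with $m(s,x)=g(x)\cdot w_s$, and
$$\tilde f=F(s,x,y+m,z+Dm,a)-\tfrac12{\rm Tr}[aD^2m].$$
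The correction $\frac12g\cdot D_yg$ that appears in the formulas of [MPS] vanishes.

**Lemma 2.2.** *Under any $\mathbb P\in\overline{\mathcal P}^t$, $(Y,Z,K)$ satisfies (2.1) if and only if $(Y-m(\cdot,X),Z-Dm(\cdot,X),K)$ satisfies (2.5).*

**Proof.** By summation by parts, the sums defining $\int_s^Tg(X)\circ d\overleftarrow W$ equal
$$m(s,X_s)+\sum_i\tfrac12(w_{t_i}+w_{t_{i+1}})\cdot\big(g(X_{t_{i+1}})-g(X_{t_i})\big).$$
The path $w$ is continuous and $\mathcal G_t$-measurable, and $g(X)$ is a $\mathbb G$-semimartingale. By Itô's formula, the sums therefore converge to
$$m(s,X_s)+\int_s^TDm(r,X_r)\cdot dB_r+\frac12\int_s^T{\rm Tr}[\hat a_rD^2m(r,X_r)]dr.$$
Substitute this into (2.1). ∎

## 3. Estimates and uniqueness of the solution

### 3.1 A priori estimates

In Sections 3.1 and 4.1 the law of $w$ plays no role, and $w$ may also be a fixed path. Put
$$\Lambda=(1+\|w\|_\infty)(1+\|X\|_\infty),\qquad\|U\|_{\mathbb D}^2=\mathbb E\sup_s|U_s|^2,\qquad\|V\|_{\mathbb H}^2=\mathbb E\int|\hat a^{1/2}V|^2ds.$$
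The generator $\tilde f$ is Lipschitz in $(y,a^{1/2}z)$, and $|\tilde f(s,X_s,0,0,a)|\le C\Lambda$. It is continuous in $(x,w)$, uniformly in the other variables.

Since $A$ is bounded, the laws of $(B,w)$ are tight and every moment of $\Lambda$ is bounded uniformly in $\mathbb P$. This gives the following principle.

**(T)** If functions $\Phi_n(B,w)$ satisfy $|\Phi_n|\le C\Lambda$ and tend to $0$ uniformly on compact sets, then $\sup_{\mathbb P}\mathbb E^{\mathbb P}|\Phi_n|^p\to0$ for every $p\geq1$.

Fix $\mathbb P\in\overline{\mathcal P}^t$. A *triple* on $[r,s]$ is an adapted $(U,V,R)$, with $U$ and $R$ càdlàg, such that
$$dU_q=\tilde f(q,X_q,U_q,V_q,\hat a_q)dq+V_q\cdot dB_q-dR_q,$$
where $\|U\|_{\mathbb D}$ and $\|V\|_{\mathbb H}$ are finite and $\int|dR|\in L^2$. It is a *supersolution* if $R$ is nondecreasing, and a *BSDE solution* if $R=0$. The next lemma is classical; compare [EPQ].

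**Lemma 3.1.**

(i) *Each $\xi\in L^2(\mathcal G_s)$ is the terminal value of a unique BSDE solution. We denote its value at time $r$ by $\mathcal Y_{r,s}^{\mathbb P}[\xi]$.*

(ii) *For every triple and every such $\xi$, there is a process $\Gamma>0$ with $\mathbb E_r\sup_q(\Gamma_q^3+\Gamma_q^{-3})\le C$ and*
$$U_r-\mathcal Y_{r,s}^{\mathbb P}[\xi]=\mathbb E_r\Big[\Gamma_s(U_s-\xi)+\int_r^s\Gamma\,dR\Big].$$

(iii) *Every supersolution satisfies*
$$\mathbb E_r\Big[\int_r^s|\hat a^{1/2}V|^2dq+\Big(\int_r^s|\tilde f|dq\Big)^2+(R_s-R_r)^2\Big]\le C\,\mathbb E_r\Big[\sup_qU_q^2+\Lambda^2\Big].$$

**Proof.** Part (i) is the Pardoux–Peng theorem [PP1] for Lipschitz generators and square-integrable data.

For (ii), let $(y,z)$ be the BSDE solution. Write the difference of the two generators as $\lambda(U-y)+b\cdot\hat a^{1/2}(V-z)$, with $\lambda$ and $b$ bounded. Let $d\Gamma=-\Gamma(\lambda\,dq+b\cdot d\beta)$ with $\Gamma_r=1$. Then $\Gamma$ and $\Gamma^{-1}$ have bounded conditional moments of all orders, and $\Gamma(U-y)+\int\Gamma dR$ is a martingale by Itô's formula.

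For (iii), let $I$ be the first term on the left and $S$ the conditional expectation on the right. The growth of $\tilde f$ and the equation bound the other two terms by $C(S+I)$. Itô's formula for $U^2$ then gives $I\le S+CS^{1/2}(S+I)^{1/2}$, so $I\le CS$. ∎

By (ii), $\mathcal Y_{r,s}^{\mathbb P}$ is monotone and continuous in $L^2$, and
$$|U_r-\mathcal Y_{r,s}^{\mathbb P}[\xi]|^2\le C\,\mathbb E_r\Big[|U_s-\xi|^2+\Big(\int_r^s|dR|\Big)^2\Big].\tag{3.1}$$

Now take two supersolutions on $[t,T]$ with $\|U\|_{\mathbb D},\|U'\|_{\mathbb D}\le M$, for possibly different starting points $|x|,|x'|\le M$. By (iii), the finite variation part of $U-U'$ has total variation bounded in $L^2$. Itô's formula for $(U-U')^2$ therefore gives the energy estimate
$$\|V-V'\|_{\mathbb H}^2\le C_M\|U-U'\|_{\mathbb D}.\tag{3.2}$$

### 3.2 Representation and uniqueness

Write $\tilde y_s^{\mathbb P}=\mathcal Y_{s,T}^{\mathbb P}[\phi(X_T)]$, so that $y_s^{\mathbb P,t,x}=\eta(s,X_s,\tilde y_s^{\mathbb P})$. The next argument, like (3.2), comes from [STZ].

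**Proposition 3.1.** *Let $(U,V,K)$ be a supersolution with $U_T=\phi(X_T)$ under every $\mathbb P\in\mathcal P^t$, and assume (2.3). Then (2.2) is equivalent to*
$$U_s=\operatorname*{ess\,sup}_{\mathbb P'\in\mathcal P^t(s^+,\mathbb P)}\tilde y_s^{\mathbb P'}\qquad\mathbb P\text{-a.s.},\quad t\le s\le T.\tag{3.3}$$
*In particular, at most one solution of (2.1) satisfies (2.3).*

**Proof.** Put $\kappa=K_T-K_s$. Under $\mathbb P'$, Lemma 3.1(ii) gives $D:=U_s-\tilde y_s^{\mathbb P'}=\mathbb E_s\int_s^T\Gamma dK\ge0$. By Hölder's inequality,
$$D^3\le\mathbb E_s[\sup\Gamma^3]\,\mathbb E_s[\kappa^2]\,\mathbb E_s[\kappa],\qquad(\mathbb E_s\kappa)^3\le\mathbb E_s[\sup\Gamma^{-1}]\,\mathbb E_s[\kappa^2]\,D.$$
By (2.3), the essential infimum of $D$ over $\mathbb P'$ vanishes exactly when that of $\mathbb E_s\kappa$ does.

Finally, (3.3) determines the càdlàg process $U$, and the semimartingale decomposition of $U$ determines $V$ and $K$. Lemma 2.2 transfers this uniqueness to (2.1). ∎

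## 4. Existence through the value function

### 4.1 Dynamic programming

For a fixed path $w$ and $\alpha\in\mathcal A^t$, the value $J(t,x,w,\alpha):=\tilde y_t^{\mathbb P^\alpha}$ is deterministic. Define
$$v(t,x,w)=\sup_{\alpha\in\mathcal A^t}J(t,x,w,\alpha).$$
It depends on $w$ only through $w|_{[t,T]}$, and we often omit this argument. We follow Peng's approach to dynamic programming for BSDEs [P1].

**Lemma 4.1.** *The function $v$ is jointly continuous, and $|v|\le C(1+\|w\|_\infty)(1+|x|)$. For $\mathbb P\in\overline{\mathcal P}^t$ and $t\le r\le s\le T$,*
$$\tilde y_r^{\mathbb P}\le\mathcal Y_{r,s}^{\mathbb P}[v(s,X_s)]\le v(r,X_r).\tag{4.1}$$
*In particular, for every fixed $w$,*
$$v(t,x)=\sup_{\alpha\in\mathcal A^t}\mathcal Y_{t,s}^{\mathbb P^\alpha}[v(s,X_s)].\tag{4.2}$$

**Proof.** *Step 1: continuity in $(x,w)$.* The growth bound is (3.1) for the triple with $U=V=0$. The BSDE solution for $(x',w')$ is a triple for $(x,w)$, in which $dR$ is the difference of the two generators. By (3.1) and (T), the functions $J(t,\cdot,\cdot,\alpha)$ are therefore equicontinuous, uniformly in $t$ and $\alpha$. So are the functions $v(t,\cdot,\cdot)$. Taking maximising sequences at a countable dense set of points, we find for each $s$ controls $\alpha^k\in\mathcal A^s$ such that
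$$v(s,x,w)=\sup_kJ(s,x,w,\alpha^k)\qquad\text{for all }(x,w).\tag{4.3}$$

*Step 2: proof of (4.1).* Let $\mathbb P=\mathbb P^\alpha$. If we freeze $\omega=(\beta|_{[t,s]},w)$, what remains of $\alpha$ after time $s$ is a control $\alpha^\omega\in\mathcal A^s$. By Fubini's theorem, the equation for $\tilde y^{\mathbb P}$ on $[s,T]$ still holds for almost every frozen $\omega$; for the stochastic integral, approximate the integrand by step processes. Uniqueness gives
$$\tilde y_s^{\mathbb P}=J(s,X_s,w,\alpha^\omega)\le v(s,X_s).\tag{4.4}$$
Applying $\mathcal Y_{r,s}^{\mathbb P}$ proves the first inequality in (4.1).

For the second, follow $\alpha$ until time $s$. Then switch to the first $\alpha^k$, $k\le n$, that maximises $J(s,X_s,w,\alpha^k)$. For this control, (4.4) at the times $s$ and $r$ gives
$$\mathcal Y_{r,s}^{\mathbb P}\Big[\max_{k\le n}J(s,X_s,w,\alpha^k)\Big]\le v(r,X_r).$$
Let $n\to\infty$ and use (4.3).

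*Step 3: continuity in time.* In (4.2), compare with the constant triple $U\equiv v(s,x)$, $V=0$. By (3.1),
$$|v(t,x)-v(s,x)|^2\le C\sup_\alpha\mathbb E\big[|v(s,X_s)-v(s,x)|^2+(s-t)^2\Lambda^2\big].$$
This tends to $0$ as $s-t\to0$, by Step 1 and (T). ∎

### 4.2 Decomposition and aggregation

From now on $U_s:=v(s,X_s,w)$. This process is continuous, and $|U|\le C\Lambda$. The next statement is a case of Peng's nonlinear Doob–Meyer theorem [P2]. We prove it by discretising time, as Rao [R] did for the classical theorem.

**Proposition 4.1.** *For each $\mathbb P\in\overline{\mathcal P}^t$ there are $V^{\mathbb P}$ and $K^{\mathbb P}$ such that $(U,V^{\mathbb P},K^{\mathbb P})$ is a supersolution.*

**Proof.** Let $(t_i)$ be the uniform partition of $[t,T]$ into $n$ intervals. Put $U_r^n=\mathcal Y_{r,t_{i+1}}^{\mathbb P}[U_{t_{i+1}}]$ on $[t_i,t_{i+1})$, and $U_T^n=U_T$. By (4.1), $U^n_{t_i}\le U_{t_i}=U^n_{t_i-}$. So $U^n$ jumps only downwards, and is the first component of a supersolution $(U^n,V^n,K^n)$.

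On $[r,t_{i+1}]$, apply (3.1) to the constant triple with value $U_r$. This gives
$$|U_r^n-U_r|^2\le C\,\mathbb E_r[\Delta_n^2],\qquad\Delta_n=\sup_{|q-q'|\le T/n}|U_q-U_{q'}|+\Lambda/n.$$
Since $\Delta_n\to0$ in $L^4$, Doob's inequality shows that $\|U^n-U\|_{\mathbb D}\to0$. By (3.2), $V^n$ converges in $\|\cdot\|_{\mathbb H}$ to some $V^{\mathbb P}$. By the equation, $K^n$ then converges uniformly in probability. Its limit is nondecreasing, and it is square integrable by Lemma 3.1(iii) and Fatou's lemma. ∎

We next remove the dependence on $\mathbb P$. Averaging translates is borrowed from Krylov's method of shaking the coefficients [Kr], and the bracket computation is that of Gozzi and Russo [GR].

**Proposition 4.2.** *There are $\mathbb G$-predictable processes $V$ and $\tilde K$, with $V_s$ measurable for $\mathcal F_s$, that coincide with $V^{\mathbb P}$ and $K^{\mathbb P}$ under every $\mathbb P\in\overline{\mathcal P}^t$.*

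**Proof.** *Step 1: translates.* Proposition 4.1 at the starting point $x+h$ decomposes $U_s^h=v(s,X_s+h)$, with an integrand $V^{h,\mathbb P}$. By (T) and (3.2), the map $h\mapsto(U^h,V^{h,\mathbb P})$ is continuous for $\|\cdot\|_{\mathbb D}$ and $\|\cdot\|_{\mathbb H}$, uniformly in $\mathbb P$.

*Step 2: mollification.* Let $\rho_n$ be a smooth probability density supported in $\{|h|\le1/n\}$, and set $v_n(s,x)=\int v(s,x+h)\rho_n(h)dh$. The finite variation parts of the $U^h$, $|h|\le1$, have total variation bounded in $L^2$. Hence $v_n(\cdot,X)=\int U^h\rho_n(h)dh$ is a semimartingale with integrand $\int V^{h,\mathbb P}\rho_n(h)dh$.

We compute its bracket with $B$ directly. Writing $\Delta_iB=B_{t_{i+1}}-B_{t_i}$, the bracket is the limit of
$$\sum_i\big[v_n(t_{i+1},X_{t_{i+1}})-v_n(t_{i+1},X_{t_i})\big]\Delta_iB+\sum_i\big[v_n(t_{i+1},X_{t_i})-v_n(t_i,X_{t_i})\big]\Delta_iB.$$
The first sum tends to $\int\hat a\,Dv_n(r,X_r)dr$, because $Dv_n$ is continuous. The second is the stochastic integral of an adapted step process that tends uniformly to $0$, so it vanishes in probability. Since $\hat a$ is invertible,
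$$Dv_n(\cdot,X)=\int V^{h,\mathbb P}\rho_n(h)dh.$$
By Step 1, $\sup_{\mathbb P}\|Dv_n(\cdot,X)-V^{\mathbb P}\|_{\mathbb H}\to0$.

*Step 3: conclusion.* Choose $n_k$ so that this supremum is at most $2^{-k}$. Put $V_s=\lim_kDv_{n_k}(s,X_s)$ where the limit exists, and $V_s=0$ elsewhere. Then $V=V^{\mathbb P}$, $ds\otimes\mathbb P$-a.e., for every $\mathbb P$.

By (T), sampling $Dv_{n_k}(\cdot,X)$ at the left endpoints of a fine deterministic grid gives a step process $\theta^k$ with $\sup_{\mathbb P}\|\theta^k-V\|_{\mathbb H}\le2^{1-k}$. The integrals $\int\theta^k\cdot dB$ are finite sums, defined without reference to $\mathbb P$. By Doob's inequality and the Borel–Cantelli lemma, their limit $N$ exists and equals $\int V\cdot dB$ almost surely under every $\mathbb P$. Set
$$\tilde K_s=U_t-U_s+\int_t^s\tilde f(r,X_r,U_r,V_r,\hat a_r)dr+N_s,$$
with the value $0$ where this expression is undefined. ∎

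### 4.3 The existence result

**Theorem 4.1.** *The processes $(U,V,\tilde K)$ solve the 2BSDE (2.5). The processes*
$$Y_s=\eta(s,X_s,U_s),\qquad Z_s=\eta_x+\eta_yV_s,\qquad K_s=\int_t^s\eta_y\,d\tilde K_r,$$
*with the derivatives evaluated along $(\cdot,X,U)$, form the unique solution of the 2BDSDE (2.1) that satisfies (2.3). Moreover, $Y_s$ and $Z_s$ are $\mathcal F_s$-measurable.*

**Proof.** Lemma 3.1(iii) gives the required integrability. It also gives (2.3), because
$$\mathbb E_s^{\mathbb P'}[(\tilde K_T-\tilde K_s)^2]\le C\,\mathbb E_s^{\mathbb P'}[\Lambda^2]\le C(1+\|w\|_\infty)^2\Big(1+\sup_{r\le s}|X_r|\Big)^2.$$
By Proposition 3.1 and Lemma 2.2, it remains to check (3.3). The inequality $U_s\ge\tilde y_s^{\mathbb P'}$ is (4.4).

For the converse, let $\mathbb P=\mathbb P^\alpha\in\mathcal P^t$ and $s<T$, and take $\alpha^k$ from (4.3). Let $\alpha^{k,\varepsilon}$ equal $\alpha$ up to time $s+\varepsilon$ and $\alpha^k$ afterwards. For $\varepsilon>0$, its law $\mathbb P^{k,\varepsilon}$ belongs to $\mathcal P^t(s^+,\mathbb P)$.

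Work on the space of $(\beta,W)$ and let $\varepsilon\to0$. The controls $\alpha^{k,\varepsilon}$ and $\alpha^{k,0}$ differ only on $[s,s+\varepsilon]$, so the uniform distance between their state processes tends to $0$ in every $L^p$. Rewrite the martingale part of the BSDE solution for $\alpha^{k,0}$ as an integral against the state process of $\alpha^{k,\varepsilon}$. It becomes a triple for $\alpha^{k,\varepsilon}$ with $\int|dR|\to0$ in $L^2$. Indeed, we use the growth of $\tilde f$ on $[s,s+\varepsilon]$ and its continuity in $x$ afterwards.

By (3.1) and (4.4), $\tilde y_s^{\mathbb P^{k,\varepsilon}}\to J(s,X_s,w,\alpha^k)$ in $L^2$. The essential supremum in (3.3) is therefore at least $\sup_kJ(s,X_s,w,\alpha^k)=U_s$. ∎

## 5. Probabilistic interpretation of the SPDE

### 5.1 Stochastic viscosity solutions

We use the definition of [BM1, MPS].

**Definition 5.1.** Let $u$ be a continuous random field, adapted to the backward filtration of $W$. It is a *stochastic viscosity subsolution* of (1.1) if $u(T,\cdot)\le\phi$ and the following holds. Let $\tau$ be a backward stopping time. Let $\xi$ be a point and $\varphi$ a $C^{1,2}$ field, both measurable with respect to the noise after $\tau$, and put $\psi=\eta(\cdot,\cdot,\varphi)$. If $u-\psi$ has a local maximum equal to $0$ at $(\tau,\xi)$, a.s. on $\{0<\tau<T\}$, then on this event, almost surely,
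$$\eta_y(\tau,\xi,\varphi)\,\partial_t\varphi+\hat h(\tau,\xi,\psi,D\psi,D^2\psi)\ge0\qquad\text{at }(\tau,\xi).$$
Supersolutions are defined with minima and reversed inequalities. A *solution* is both a subsolution and a supersolution.

By Lemma 2.1, the next result contains [MPS, Theorem 5.3].

**Theorem 5.1.** *Under Assumptions 2.1 and 2.2, let $Y^{t,x}$ and $U^{t,x}$ be the first components of the solutions of (2.1) and (2.5) given by Theorem 4.1. Put $u(t,x)=Y_t^{t,x}$. Then $u$ is a stochastic viscosity solution of (1.1), and*
$$u(t,x)=\operatorname*{ess\,sup}_{\mathbb P\in\mathcal P^t}y_t^{\mathbb P,t,x}.$$
*Moreover, $u(t,x)=\eta(t,x,v(t,x))$ and $v(t,x)=\mathcal E(t,x,u(t,x))=U_t^{t,x}$.*

**Proof.** The last identities hold by construction. As $\eta$ is increasing in $y$, the formula for $u$ follows from (4.3) and (4.4) at $s=t$. By Lemma 4.1, $u$ is continuous and adapted, and $u(T,\cdot)=\phi$.

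We prove the viscosity inequalities for every fixed $w$ and at every point $(t,x)$ with $t<T$, which is more than Definition 5.1 asks. Since $\eta$ is increasing, we may suppose that $v-\varphi$ has a local maximum or minimum equal to $0$ at $(t,x)$. Replace $\varphi$ by $\chi\varphi\pm C(1-\chi)(1+|\cdot|^2)^{1/2}$, where $\chi$ is a cutoff equal to $1$ near $(t,x)$. The extremum is then global, and $\varphi$ has bounded derivatives. Put
$$\ell(r,x',a)=\partial_t\varphi+\tfrac12{\rm Tr}[aD^2\varphi]-\tilde f(r,x',\varphi,D\varphi,a).$$
This function has linear growth and is continuous at $(t,x)$, uniformly in $a$.

By Itô's formula, $\varphi(\cdot,X)$ is the first component of a triple with $dR=-\ell(r,X_r,\hat a_r)dr$. Lemma 3.1(ii) and (T) then give, uniformly in $\alpha\in\mathcal A^t$ as $s\downarrow t$,
$$\mathcal Y_{t,s}^{\mathbb P^\alpha}[\varphi(s,X_s)]-\varphi(t,x)=\mathbb E\int_t^s\Gamma_r\,\ell(t,x,\alpha_r)dr+o(s-t).\tag{5.1}$$
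Also, $\mathbb E\Gamma_r\ge1/\mathbb E\Gamma_r^{-1}\ge c>0$.

At a maximum, (4.2) and monotonicity show that the supremum over $\alpha$ of the left side of (5.1) is nonnegative. This rules out $\sup_a\ell(t,x,a)<0$. At a minimum, the left side is nonpositive for each constant control $a$, so $\sup_a\ell(t,x,a)\le0$. Finally, the chain rule and (2.4) give
$$\eta_y\sup_{a\in A}\ell(t,x,a)=\eta_y\,\partial_t\varphi+\hat h(t,x,\psi,D\psi,D^2\psi).\qquad∎$$

### 5.2 Noise depending on the solution

Taking $\varepsilon=0$ in condition (b) of Section 2.1 gives Doss's condition [D]: $g$ is independent of $t$ and its components commute. This allows nonlinear noise. The generator (2.4) is then quadratic in $z$, so we take bounded data, as in the quadratic theory of [PZ].

**Assumption 5.1.** The function $g=g(x,y)$ and its derivatives $D_x^jD_y^kg$, for $j\le2$ and $j+k\le3$, are bounded and continuous. We have $g^iD_yg^j=g^jD_yg^i$ for all $i,j$, which is automatic if $l=1$. The function $F(t,x,0,0,a)$ is bounded.

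Let $H$ be one plus the $\frac13$-Hölder seminorm of $w$. It has moments of all orders. Call $Y$ *regular* if, under the measures considered, $\mathcal E(\cdot,X,Y)$ is a continuous $\mathbb G$-semimartingale that is bounded on each event $\{H\le n\}$ by a constant independent of the measure.

**Theorem 5.2.** *Under Assumptions 2.1 and 5.1, Theorems 4.1 and 5.1 remain true, with $Y$ and $y^{\mathbb P,t,x}$ sought among regular processes.*

**Proof.** Condition on $\{H\le n\}$, and restrict fixed paths $w$ to this set. Replace Lemma 3.1 by Lemma A.1, Lemma 2.2 by Lemma A.3, and $\Lambda$ by a constant. Then $v$ is bounded, so test functions can be taken constant outside a compact set. The preceding proofs apply once the following points are checked.

- Part (ii) of Lemma 3.1 was applied only to BSDE solutions, constants, test functions and supersolutions. These are now bounded and continuous, with uniformly bounded BMO norms. The discontinuous processes $U^n$ require only part (iii).
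- For bounded $y$, the growth bound on $\tilde f$ and its modulus of continuity in $(x,w)$ now carry a factor $1+|a^{1/2}z|^2$. By (A.2), $\int|\hat a^{1/2}V|^2$ has bounded moments of all orders. So $\int|dR|$ still tends to $0$ in $L^2$ in Lemma 4.1 and Theorem 4.1.
- In Proposition 4.1, convergence of $V^n$ in $\|\cdot\|_{\mathbb H}$ and quadratic growth give convergence of the drift terms in $L^1$.
- In Proposition 4.2, make the $k$-th choice with the stated error on $\{H\le k\}$. The resulting processes then serve for every $n$.
- On $\{H\le n\}$, $\eta_y$ is bounded above and away from $0$. So (2.2) and (2.3) hold for $K$ exactly when they hold for $\tilde K$.

The events $\{H\le n\}$ belong to $\mathcal G_t$ and exhaust the space up to a null set. Lemma A.2 supplies the unconditional integrability required by Definition 2.1. ∎

## Appendix A. Technical results for nonlinear noise

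Let $\Theta(e,x,\cdot)$ be the time-one flow of $\dot y=e\cdot g(x,y)$. Commutation gives
$$\partial_e\Theta=g(x,\Theta),\qquad\Theta(e+e',x,y)=\Theta(e,x,\Theta(e',x,y)),\qquad\eta(s,x,y)=\Theta(w_s,x,y).$$
We have $|\Theta-y|\le C|e|$ and $\Theta_y\ge\exp(-C|e|)$. By Gronwall's lemma, the derivatives $D_x^jD_y^k(\Theta-y)$, for $j\le2$ and $j+k\le3$, are continuous and bounded by $C|e|\exp(C|e|)$. Write $\zeta=a^{1/2}z$, and likewise $\zeta=\hat a^{1/2}V$ for processes. On $\{H\le n\}$ we then have $|\tilde f|\le C_n(1+|y|+|\zeta|^2)$.

Diehl and Friz [DF] make the quadratic term small by working on short intervals. We achieve this on all of $[t,T]$ by moving a smooth approximation of $w$ into the drift. For $\delta\in(0,1]$, mollify $w$ at scale $(\delta/H)^3$. The resulting path $\bar w$ satisfies
$$|w-\bar w|\le\delta,\qquad|\bar w|\le\|w\|_\infty,\qquad|\dot{\bar w}|\le CH^3\delta^{-2}.$$
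For a continuous triple, put $\bar U_s=\Theta(\bar w_s,X_s,U_s)$. Itô's formula and the group property give
$$d\bar U=\bar f(s,X,\bar U,\bar V,\hat a)\,ds+\bar V\cdot dB-d\bar R,\qquad\bar V=\Theta_x+\Theta_yV,\qquad d\bar R=\Theta_y\,dR.$$
Here $\bar f$ is $g(x,y)\cdot\dot{\bar w}_s$ plus the expression (2.4) with $\eta$ replaced by $\Theta(w_s-\bar w_s,\cdot,\cdot)$. Reading derivatives as local Lipschitz constants, we obtain
$$|\bar f|+|\partial_y\bar f|\le C\big(H^3\delta^{-2}+|y|+\delta|\zeta|^2\big),\qquad|\partial_\zeta\bar f|\le C(1+\delta|\zeta|),\tag{A.1}$$
with $C$ independent of $w$ and $\delta$.

We use the following published facts. A progressive generator that is continuous in $(y,\zeta)$ and bounded by $C(1+|y|+|\zeta|^2)$ admits a bounded BSDE solution for every bounded terminal value [Ko]. This applies to $\mathbb G$, which becomes a Brownian filtration when $W$ is placed before time $t$. Next, $\int\zeta\cdot d\beta$ is called BMO if $\mathbb E_\tau\int_\tau^T|\zeta|^2\le N$ for some constant $N$ and all stopping times $\tau$. Its stochastic exponential is then a martingale, and
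$$\mathbb E_\tau\exp\Big(\frac1{2N}\int_\tau^T|\zeta|^2ds\Big)\le2;\tag{A.2}$$
see [Kaz, Chapter 2].

**Lemma A.1.** *On $\{H\le n\}$, Lemma 3.1 holds for bounded $\xi$, bounded BSDE solutions and bounded $U$, provided that in (ii) $U$ is continuous and $\int V\cdot dB$ is BMO. The constants depend on $n$ and on these bounds. Bounded supersolutions have BMO martingale parts, and $|\mathcal Y_{r,s}^{\mathbb P}[\xi]|\le C(H^3+\|\xi\|_\infty)$ with $C$ independent of $n$.*

**Proof.** *Step 1: part (iii).* Along a bounded supersolution, $|\tilde f|\le c(1+|\zeta|^2)$. Itô's formula for the convex decreasing function $\exp(-4cU)$ gives $\mathbb E_\tau\int_\tau^s|\zeta|^2\le C$. Then (A.2) and the equation give (iii).

*Step 2: part (ii).* Let $y$ be a bounded BSDE solution, with integrand $\zeta'$. Linearise the equation for $\bar U-\bar y$ as in Lemma 3.1. By (A.1),
$$|\lambda|+|b|^2\le C_\delta+C\delta\big(|\bar\zeta|^2+|\bar\zeta'|^2\big).$$
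The BMO bounds for $\bar\zeta$ and $\bar\zeta'$ do not depend on $\delta$, because $|\bar w|\le\|w\|_\infty$. Given $p$, (A.2) therefore lets us fix $\delta$ so small that
$$\mathbb E_r\exp\Big(p\int_r^s(|\lambda|+|b|^2)dq\Big)\le C.$$
For a large enough absolute constant $p$, the Cauchy–Schwarz and Doob inequalities then bound $\mathbb E_r\sup\bar\Gamma^{\pm3}$, where $\bar\Gamma$ is the linearising weight. This proves (ii) for the barred processes.

Now $\bar U-\bar y=\vartheta(U-y)$, where $\vartheta$, like $\Theta_y$, is bounded above and away from $0$. Take $\Gamma=\bar\Gamma\Theta_y/\vartheta_r$ on $[r,s)$, and $\Gamma_s=\bar\Gamma_s\vartheta_s/\vartheta_r$.

*Step 3: part (i).* Existence is [Ko], and uniqueness follows from (ii). Take $\delta=1$ and write $\bar f(\bar y,\bar\zeta')=\bar f(\bar y,0)+b\cdot\bar\zeta'$. The martingale $\int b\cdot d\beta$ is BMO, so Girsanov's theorem removes the last term. Since $|\bar f(\bar y,0)|\le C(H^3+|\bar y|)$ and $|\bar y-y|\le CH$, Gronwall's lemma gives the bound on $y$. ∎

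**Lemma A.2.** *Let $(U,V,\tilde K)$ be a continuous supersolution on each $\{H\le n\}$, with $|U|\le CH^3$. Define $(Y,Z,K)$ as in Theorem 4.1. Then $\mathbb E_t[\sup Y^2+\int|\hat a^{1/2}Z|^2+K_T^2]$ is bounded by a polynomial in $H$ that does not depend on $\mathbb P$.*

**Proof.** For every $\delta$ we have $|\bar U|\le L:=CH^3$. Itô's formula for $(L-\bar U)^2$ and (A.1) give
$$\mathbb E_\tau\int_\tau^T|\bar\zeta|^2\le CL(L+H^3\delta^{-2})+CL\delta\,\mathbb E_\tau\int_\tau^T|\bar\zeta|^2.$$
With $\delta=c/L$ and $c$ small, the left side is at most $CL^4$. By (A.2) and the equation, $\mathbb E_t\bar R_T^2$ is also bounded by a polynomial in $H$. Since $Y=\Theta(w-\bar w,X,\bar U)$, we have $|Y|\le L+C$, $|\hat a^{1/2}Z|\le C(1+|\bar\zeta|)$ and $dK\le C\,d\bar R$. ∎

**Lemma A.3.** *Let $\mathbb P\in\overline{\mathcal P}^t$, let $U$ be a continuous $\mathbb G$-semimartingale, and put $S=(X,U)$ and $Y=\Theta(w,S)$. Then $\int g(X,Y)\circ d\overleftarrow W$ exists, and*
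$$dY=-g(X,Y)\circ d\overleftarrow W+D_S\Theta\cdot dS+\tfrac12{\rm Tr}\big[D_S^2\Theta\,d\langle S\rangle\big].$$
*Hence, for regular $Y$, the change of variables in Theorem 4.1 makes (2.1) and (2.5) equivalent.*

**Proof.** Along a partition, with $w_i=w_{t_i}$ and so on, write
$$Y_{i+1}-Y_i=\big[\Theta(w_{i+1},S_{i+1})-\Theta(w_{i+1},S_i)\big]+\big[\Theta(w_{i+1},S_i)-\Theta(w_i,S_i)\big].$$
Since $w$ is $\mathcal G_t$-measurable, Itô's formula applies to each first bracket. Their sum converges to the integrals against $dS$ and $d\langle S\rangle$.

By the trapezoidal rule, the second bracket equals
$$-\tfrac12\big[\partial_e\Theta(w_i,S_i)+\partial_e\Theta(w_{i+1},S_i)\big]\cdot\Delta_iW+O(|\Delta_iW|^3),$$
and the sum of the remainders tends to $0$. Replace $\partial_e\Theta(w_{i+1},S_i)$ by $\partial_e\Theta(w_{i+1},S_{i+1})=g(X_{i+1},Y_{i+1})$. By Itô's formula, the total error consists of integrals against $dS$ and $d\langle S\rangle$ whose integrands contain the factor $\Delta_iW$. These integrands tend uniformly to $0$, so the error vanishes in probability. What remains is minus the sum that defines the backward integral. The last assertion follows by substituting (2.4). ∎

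## Appendix B. A counterexample in the non-Markovian case

The existence result [MPS, Theorem 4.2] allows any bounded adapted coefficient $g_s(B)$ that is uniformly continuous in the path. This is too little regularity, because a controller who knows $W$ can exploit its oscillations. A related degeneracy is discussed in [DFG].

**Proposition B.1.** *Let $d=l=T=1$, $A=[1,2]$ and $F=0$, with terminal value $0$. There is a bounded adapted $g_s(B)$, uniformly continuous in $B$ uniformly in $s$, for which the 2BDSDE has no solution.*

**Proof.** For $k\ge1$, cut $I_k=[2^{-k},2^{1-k})$ into $4^k$ intervals of length $h_k=8^{-k}$. For $s$ in such an interval $Q=[r,r+h_k)$, set
$$g_s=k^{-1}\cos\big(h_k^{-1/2}(B_s-B_r)\big),$$
and let $g_0=g_1=0$. On $I_k$ this function is bounded by $1/k$ and Lipschitz in $B$. Hence it is uniformly continuous in $B$, uniformly in $s$. If $\hat a$ equals a constant $a$ on $Q$, then $\mathbb Eg_s=k^{-1}\exp(-a(s-r)/2h_k)$.

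Suppose that $(Y,Z,K)$ is a solution, and let $\mathbb P_0$ be the product measure with $\hat a=1$. Fix $k$. For a collection $\mathcal Q$ of the intervals in $I_k$, let $\mathbb P^{\mathcal Q}$ be the product measure with $\hat a=2$ on these intervals and $\hat a=1$ elsewhere. It agrees with $\mathbb P_0$ on $\mathcal G_{0^+}$. Conditioning the equation on $W$ and using $K_1\ge0$, we get
$$\mathbb E^{\mathbb P_0}[Y_0|W]\ge\int_0^1\mathbb E^{\mathbb P^{\mathcal Q}}[g_s]\,dW_s=\int_0^1\mathbb E^{\mathbb P_0}[g_s]\,dW_s+\sum_{Q\in\mathcal Q}N_Q,$$
where
$$N_Q=k^{-1}\int_Q\big(e^{-(s-r)/h_k}-e^{-(s-r)/2h_k}\big)dW_s.$$
Each $N_Q$ is a centred Gaussian variable with standard deviation $c\,k^{-1}8^{-k/2}$, for an absolute constant $c>0$. Take the maximum over the finitely many collections $\mathcal Q$, and then expectations:
$$\mathbb E^{\mathbb P_0}[Y_0]\ge\sum_Q\mathbb E[N_Q^+]=c'k^{-1}2^{k/2}.$$
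Letting $k\to\infty$ contradicts the integrability of $Y_0$. ∎
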